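\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, tikz}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}

\title{On the chromatic number of triangle-free and $k$-fork-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $k$-fork is the tree obtained from $K_{1,k+1}$ by subdividing two edges. Schroeder, Wang, and Yu proved Randerath's conjecture that triangle-free graphs with no induced $3$-fork are $3$-colorable. In this paper, we treat all $k$. We show that every triangle-free graph $G$ with no induced $k$-fork satisfies $\chi(G)\le k+1$ and $\chi(G)\le c(k)+O(\sqrt k)$, where $c(k)$ is the largest chromatic number of a triangle-free graph of maximum degree at most $k$. The second bound is asymptotically optimal. It implies $\chi(G)\le(1+o(1))k/\ln k$, so $k$ colors suffice for all large $k$. When only one edge of the star is subdivided, we show that $k$ colors suffice for every $k\ge 3$, which answers a question of Randerath and Schiermeyer.
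\end{abstract}

\section{Introduction}

We write $\chi(G)$ for the chromatic number of a finite simple graph $G$. For a family $\mathcal H$ of graphs, $G$ is \emph{$\mathcal H$-free} if none of its induced subgraphs is isomorphic to a member of $\mathcal H$. A conjecture of Gy\'arf\'as \cite{Gyarfas} and Sumner \cite{Sumner} asserts that, for each tree $T$, the chromatic number of a $T$-free graph is bounded in terms of its clique number. For trees of radius two, this was proved by Gy\'arf\'as, Szemer\'edi, and Tuza \cite{GST} in the triangle-free case and by Kierstead and Penrice \cite{KP} in general. These theorems leave open how large the chromatic number of a $\{K_3,T\}$-free graph can actually be.

The basic case is that of a star. A triangle-free graph is $K_{1,k+1}$-free exactly when its maximum degree is at most $k$. Let $c(k)$ be the largest chromatic number of such a graph. Brooks' theorem \cite{Brooks} gives $c(k)\le k$ for $k\ge3$. Equality holds for $k=3$, and also for $k=4$ \cite{Chvatal}. As $k\to\infty$,
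\begin{equation}\label{eq:c}
\left(\tfrac12-o(1)\right)\frac{k}{\ln k}\le c(k)\le (1+o(1))\frac{k}{\ln k}.
\end{equation}
The lower bound is due to Bollob\'as \cite{Bollobas}. The upper bound is due to Molloy \cite{Molloy}, who sharpened a theorem of Johansson \cite{Johansson}.

It is natural to ask whether these bounds survive when edges of the star are subdivided, since the degrees are then no longer bounded. For $k\ge2$, the \emph{$k$-broom} $B_k$ and the \emph{$k$-fork} $F_k$ are obtained from $K_{1,k+1}$ by subdividing one edge and two edges, respectively, once each; see Figure \ref{fig:trees}. Every $K_{1,k+1}$-free graph is $B_k$-free, and every $B_k$-free graph is $F_k$-free. The trees $B_3$, $F_2$, and $F_3$ are known as the \emph{cross}, the \emph{$E$ graph}, and the \emph{fork} (or \emph{trident}). Broom-free graphs of arbitrary clique number are studied in \cite{LSWY}.

\begin{figure}[htb]
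\centering
\begin{tikzpicture}[scale=0.8, v/.style={circle,fill=black,inner sep=1.4pt}]
\begin{scope}
\node[v] (c) at (0,0) {};
\node[v] (a) at (0,0.8) {}; \node[v] (x) at (0,1.6) {};
\node[v] (l1) at (-1.2,-1) {}; \node[v] (l2) at (-0.5,-1) {}; \node[v] (l3) at (1.2,-1) {};
\node at (0.35,-1) {$\cdots$};
\draw (c)--(a)--(x) (c)--(l1) (c)--(l2) (c)--(l3);
\node at (0,-1.6) {$k$ leaves};
\end{scope}
\begin{scope}[xshift=6cm]
\node[v] (c) at (0,0) {};
\node[v] (a) at (-0.6,0.8) {}; \node[v] (x) at (-0.6,1.6) {};
\node[v] (b) at (0.6,0.8) {}; \node[v] (y) at (0.6,1.6) {};
\node[v] (l1) at (-1.2,-1) {}; \node[v] (l2) at (-0.5,-1) {}; \node[v] (l3) at (1.2,-1) {};
\node at (0.35,-1) {$\cdots$};
\draw (c)--(a)--(x) (c)--(b)--(y) (c)--(l1) (c)--(l2) (c)--(l3);
\node at (0,-1.6) {$k-1$ leaves};
\end{scope}
\end{tikzpicture}
\caption{The $k$-broom $B_k$ and the $k$-fork $F_k$}
\label{fig:trees}
\end{figure}

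Randerath \cite{Randerath} showed that $\{K_3,B_3\}$-free graphs and $\{K_3,F_2\}$-free graphs are $3$-colorable. Randerath and Schiermeyer \cite{RS} then considered all brooms, calling $B_k$ the \emph{$(k+1)$-sunshade}. They proved the following theorem, and asked whether $k+1$ colors can be necessary when $k\ge4$.

\begin{theorem}[Randerath and Schiermeyer \cite{RS}]\label{thm:RS}
For $k\ge2$, every $\{K_3,B_k\}$-free graph is $(k+1)$-colorable.
\end{theorem}

Forks have proved harder. Randerath \cite{Randerath} conjectured in 1998 that $\{K_3,F_3\}$-free graphs are $3$-colorable. Fan, Xu, Ye, and Yu \cite{FXYY} verified this for graphs with no $5$-cycle, and the conjecture was settled by Schroeder, Wang, and Yu.

\begin{theorem}[Schroeder, Wang, and Yu \cite{SWY}]\label{thm:SWY}
Every $\{K_3,F_3\}$-free graph is $3$-colorable.
\end{theorem}

Let $f(k)$ be the largest chromatic number of a $\{K_3,F_k\}$-free graph. Then $f(k)\ge c(k)$, and Theorem \ref{thm:SWY} says that $f(3)=c(3)$. For $k\ge4$, the only upper bounds on $f(k)$ that we know of come from the general results on trees of radius two. Our main theorem shows that the equality in Theorem \ref{thm:SWY} persists for all $k$, up to a term of lower order.

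\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $k\ge2$,
$$c(k)\le f(k)\le c(k)+C\sqrt{k}.$$
\end{theorem}

By \eqref{eq:c}, this determines $f(k)$ asymptotically in terms of $c(k)$, even though $c(k)$ itself is only known up to a factor of $2+o(1)$.

\begin{corollary}\label{cor:asymptotic}
We have $f(k)=(1+o(1))c(k)\le(1+o(1))k/\ln k$. In particular, for all sufficiently large $k$, every $\{K_3,F_k\}$-free graph is $k$-colorable.
\end{corollary}

We also prove an explicit bound for every $k$, which extends Theorem \ref{thm:RS} from brooms to forks. The $5$-cycle shows that it is attained when $k=2$.

\begin{theorem}\label{thm:linear}
For $k\ge2$, every $\{K_3,F_k\}$-free graph is $(k+1)$-colorable.
\end{theorem}

For brooms, the same method saves one more color and answers the question of Randerath and Schiermeyer. The bound is attained when $k\in\{3,4\}$.

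\begin{theorem}\label{thm:broom}
For $k\ge3$, every $\{K_3,B_k\}$-free graph is $k$-colorable.
\end{theorem}

Theorems \ref{thm:SWY} and \ref{thm:broom} point to the following strengthening of Brooks' theorem for triangle-free graphs.

\begin{conjecture}\label{conj}
For $k\ge3$, every $\{K_3,F_k\}$-free graph is $k$-colorable.
\end{conjecture}

We do not prove Conjecture \ref{conj} in full. It holds for $k=3$ by Theorem \ref{thm:SWY} and for large $k$ by Corollary \ref{cor:asymptotic}. For the finitely many remaining values of $k$, Theorem \ref{thm:linear} misses it by one color. We also do not reprove Theorem \ref{thm:SWY}. It is used only for the cases $k\le3$ of Theorems \ref{thm:linear} and \ref{thm:broom}. Our own arguments need no computer assistance.

We end this section with some notation. Let $[q]=\{1,\dots,q\}$. For a vertex $v$, let $N(v)$ be its neighborhood, $N[v]=N(v)\cup\{v\}$, and $d(v)=|N(v)|$. A subscript indicates the graph when this is needed. Let $N^2(v)$ be the set of vertices at distance exactly $2$ from $v$. The \emph{trace} of $x\in N^2(v)$ at $v$ is the nonempty set $T_v(x)=N(v)\cap N(x)$. Two sets are \emph{incomparable} if neither contains the other. We often use, without comment, that in a triangle-free graph two distinct vertices with a common neighbor are at distance exactly $2$. Given a list $L(x)$ of colors for each vertex $x$, an \emph{$L$-coloring} is a proper coloring in which each $x$ receives a color from $L(x)$. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ later neighbors. Such a graph has an $L$-coloring whenever all lists have more than $d$ colors.

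\section{Outline of proof techniques}

Excluding $F_k$ has one consequence that we use throughout: two non-adjacent vertices with incomparable traces at $v$ cover all but $k-2$ neighbors of $v$. The proofs are organized as follows.

\begin{itemize}
\item We give a single color to each of a family of pairwise disjoint neighborhoods, and study a smallest uncolorable remainder. A vertex that is adjacent to two of these neighborhoods has few other neighbors. This is set up in Section \ref{sec:traces}, and Theorems \ref{thm:linear} and \ref{thm:broom} are deduced in Section \ref{sec:linear}.

\item In Section \ref{sec:large}, we show that the vertices of degree at least $72k$ can be colored with a number of colors that does not depend on $k$.

\item Once these vertices are deleted, a vertex of degree well above $k$ has a small second neighborhood. In Section \ref{sec:main}, we use this to color all such vertices with $O(\sqrt k)$ colors, which leads to Theorem \ref{thm:main}.
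\end{itemize}

Besides \eqref{eq:c}, we need three classical results.

\begin{theorem}[Borodin \cite{Borodin}; Erd\H{o}s, Rubin, and Taylor \cite{ERT}]\label{thm:gallai}
Let $K$ be a connected graph with lists satisfying $|L(x)|\ge d_K(x)$ for all $x\in V(K)$. If $K$ has no $L$-coloring, then every block of $K$ is a complete graph or an odd cycle.
\end{theorem}

\begin{theorem}[Lov\'asz \cite{Lovasz}]\label{thm:partition}
Let $a,b\ge0$ be integers. The vertex set of a graph of maximum degree at most $a+b+1$ can be split into two sets that induce subgraphs of maximum degree at most $a$ and at most $b$, respectively.
\end{theorem}

\begin{theorem}[Local Lemma, see \cite{AS}]\label{thm:LLL}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $D$ of the others. If $ep(D+1)\le1$, then with positive probability none of them occurs.
\end{theorem}

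\section{Traces and disjoint neighborhoods}\label{sec:traces}

We begin with two simple facts about traces. The first is the observation stated in the outline.

\begin{lemma}\label{lem:fork}
Let $G$ be $\{K_3,F_k\}$-free and let $v\in V(G)$. If $x,y\in N^2(v)$ are non-adjacent and have incomparable traces at $v$, then $|N(v)\setminus(N(x)\cup N(y))|\le k-2$.
\end{lemma}

\begin{proof}
Choose $a\in T_v(x)\setminus T_v(y)$ and $b\in T_v(y)\setminus T_v(x)$. As $N(v)$ is independent, any $k-1$ vertices of $N(v)\setminus(N(x)\cup N(y))$ would induce $F_k$ together with $v,a,x,b,y$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $G$ be $\{K_3,F_k\}$-free, let $v\in V(G)$, and let $X\subseteq N^2(v)$ satisfy $|T_v(x)|\le(d(v)-k+1)/2$ for all $x\in X$. Then
\begin{enumerate}[(i)]
\itemsep0em
\item some set of at most two neighbors of $v$ contains a neighbor of every vertex of $X$, and
\item $\bigcup_{x\in X}T_v(x)$ is the union of at most two of these traces.
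\end{enumerate}
\end{lemma}

\begin{proof}
Any two of these traces miss at least $k-1$ neighbors of $v$. So by Lemma \ref{lem:fork}, two vertices of $X$ with incomparable traces are adjacent. Since $G$ is triangle-free, no three of the traces are pairwise incomparable. Hence the family of traces has at most two minimal members and at most two maximal members under inclusion. For (i), take one vertex from each minimal member. For (ii), take the maximal members.
\end{proof}

For the rest of this section, let $k\ge4$ and $q\in\{k,k+1\}$, and let $G$ be a $\{K_3,F_k\}$-free graph with $\chi(G)>q$. A \emph{configuration} is a triple $(H,Z,\varphi)$ such that
\begin{enumerate}[(1)]
\itemsep0em
\item $H$ is an induced subgraph of $G$ and $Z\subseteq V(H)$,
\item the sets $N_H[z]$, $z\in Z$, are pairwise disjoint, and $d_H(z)\ge k+1$ for all $z\in Z$, and
\item $\varphi$ is a map from $Z$ to $[k]$.
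\end{enumerate}
One should think of $N_H(z)$ as being precolored with $\varphi(z)$, although we never need this precoloring to be proper. The \emph{remainder} of the configuration is $K=H-\bigcup_{z\in Z}N_H[z]$. For $x\in V(K)$, let
$$Z(x)=\{z\in Z: x\text{ has a neighbor in }N_H(z)\}\qquad\text{and}\qquad L(x)=[q]\setminus\varphi(Z(x)).$$
The configuration is \emph{bad} if $K$ has no $L$-coloring. The configuration with $H=G$ and $Z=\emptyset$ is bad. So we may fix a bad configuration $(H,Z,\varphi)$ with $|V(K)|$ minimum. Clearly $K$ is nonempty.

In this section and the next, neighborhoods and traces without a subscript for the graph are taken in $H$. Note that $Z$ is independent, that no vertex of $K$ has a neighbor in $Z$, and that $Z(x)\subseteq N^2(x)$ for all $x\in V(K)$.

\begin{lemma}\label{lem:critical}
$K$ is connected, and $d_K(x)\ge|L(x)|$ for all $x\in V(K)$.
\end{lemma}

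\begin{proof}
Deleting vertices of $K$ from $H$ gives a configuration with a smaller remainder and the same lists. Hence every proper induced subgraph of $K$ has an $L$-coloring, and so $K$ is connected. If $d_K(x)<|L(x)|$, then an $L$-coloring of $K-x$ extends to $x$, a contradiction.
\end{proof}

The next lemma is the main step. It shows that a vertex of large degree with a full list could be added to $Z$.

\begin{lemma}\label{lem:fresh}
Suppose $|Z(x)|\le1$ for all $x\in V(K)$. Then $d_K(v)\le k$ for every $v\in V(K)$ with $Z(v)=\emptyset$.
\end{lemma}

\begin{proof}
Suppose $Z(v)=\emptyset$ and $d_K(v)\ge k+1$. Then $N[v]\subseteq V(K)$ and $L(v)=[q]$.

We claim that, for each $i\in[k]$, some $a_i\in N(v)$ has $i\notin L(a_i)$. Suppose this fails for $i$. Add $v$ to $Z$ and put $\varphi(v)=i$. This gives a configuration with remainder $K-N[v]$, whose lists arise by removing $i$ from the list of each vertex with a neighbor in $N(v)$. By minimality, $K-N[v]$ can be colored from these lists. Giving color $i$ to all of $N(v)$ and another color to $v$ yields an $L$-coloring of $K$, a contradiction.

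Thus $Z(a_i)=\{z_i\}$ with $\varphi(z_i)=i$. In particular, $z_1,\dots,z_k$ are distinct, and so are $a_1,\dots,a_k$. Choose $p_i\in N(a_i)\cap N(z_i)$. Then $p_1,\dots,p_k$ are distinct vertices of $N^2(v)$. Their traces at $v$ are pairwise disjoint, because $|Z(x)|\le1$ for all $x\in N(v)$.

Choose $a\in N(v)\setminus\{a_1,\dots,a_k\}$. Since $k\ge4$, at least three of $p_1,\dots,p_k$ are not adjacent to $a$. Two of these, say $p_i$ and $p_j$, are non-adjacent. Now $a$ and the $k-2$ vertices $a_h$ with $h\notin\{i,j\}$ all lie in $N(v)\setminus(N(p_i)\cup N(p_j))$. This contradicts Lemma \ref{lem:fork}.
\end{proof}

\section{Proofs of Theorems \ref{thm:linear} and \ref{thm:broom}}\label{sec:linear}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Since $F_2$ is an induced subgraph of $F_3$, the cases $k\le3$ follow from Theorem \ref{thm:SWY}. Let $k\ge4$, and suppose $G$ is $\{K_3,F_k\}$-free with $\chi(G)>k+1$. We use the configuration of Section \ref{sec:traces} with $q=k+1$.

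\setcounter{claim}{0}
\begin{claim}\label{cl:one}
$|Z(x)|=1$ for all $x\in V(K)$.
\end{claim}

\begin{proof}
Suppose $\ell=|Z(x)|\ge2$, and let $z,z'\in Z(x)$ be distinct. They are non-adjacent and have disjoint traces at $x$. The set $N(x)\setminus(N(z)\cup N(z'))$ contains $N_K(x)$. It also contains the traces of the other $\ell-2$ members of $Z(x)$, which are pairwise disjoint and lie outside $K$. By Lemma \ref{lem:fork},
$$d_K(x)\le(k-2)-(\ell-2)<k+1-\ell\le|L(x)|,$$
contradicting Lemma \ref{lem:critical}. So $|Z(x)|\le1$ for all $x\in V(K)$. If $Z(x)=\emptyset$, then Lemma \ref{lem:fresh} gives $d_K(x)\le k<|L(x)|$, again a contradiction.
\end{proof}

Write $Z(x)=\{z(x)\}$ and $T(x)=T_x(z(x))$. By Claim \ref{cl:one}, $T(x)=N(x)\setminus V(K)$.

\begin{claim}\label{cl:degenerate}
Every $U\subseteq V(K)$ contains an independent set $I$ such that $K[U\setminus I]$ is $(k-2)$-degenerate.
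\end{claim}

\begin{proof}
We apply induction on $|U|$, the case $U=\emptyset$ being trivial. Choose $x_1\in U$ with $|T(x_1)|$ minimum, and let
$$Y=\{x\in U: T(x)=T(x_1)\}=\{x_1,\dots,x_r\}.$$
The vertices of $Y$ have a common neighbor, so $Y$ is independent. Put $U_0=U\setminus Y$. For $j=1,\dots,r$ in turn, define
$$A_j=N(x_j)\cap U_{j-1},\qquad W_j=\{w\in U_{j-1}: w\text{ has a neighbor in }A_j\},\qquad U_j=U_{j-1}\setminus(A_j\cup W_j).$$
Then $A_j$ is independent, is disjoint from $W_j$, and has no neighbor in $U_j$. By induction, $U_r$ contains an independent set $I'$ such that $K[U_r\setminus I']$ is $(k-2)$-degenerate. The set $I=A_1\cup\dots\cup A_r\cup I'$ is independent.

Order $U\setminus I$ by listing $W_1,\dots,W_r$ first, then $Y$, and then $U_r\setminus I'$ in an order that witnesses its degeneracy. All neighbors of $x_j$ in $U\setminus I$ lie in $W_1\cup\dots\cup W_{j-1}$. In particular, no vertex of $Y$ has a later neighbor.

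It remains to consider a vertex $w\in W_j$. The vertices $x_j$ and $z(w)$ lie in $N^2(w)$ and are non-adjacent. The trace $T_w(x_j)$ meets $A_j\subseteq V(K)$, so it is not contained in $T(w)$. If $T(w)\subseteq T_w(x_j)$, then $T(w)\subseteq N(x_j)\setminus V(K)=T(x_1)$. By the choice of $x_1$, this gives $w\in Y$, a contradiction. Hence $x_j$ and $z(w)$ have incomparable traces at $w$. No vertex that comes after $w$ is adjacent to $x_j$ or to $z(w)$. So $w$ has at most $k-2$ later neighbors by Lemma \ref{lem:fork}.
\end{proof}

Apply Claim \ref{cl:degenerate} with $U=V(K)$. Every list has $k$ colors and contains $k+1$, as $\varphi$ takes its values in $[k]$. Give color $k+1$ to $I$, and color $K-I$ from the lists $L(x)\setminus\{k+1\}$, which have $k-1$ colors each. This is an $L$-coloring of $K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:broom}]
A $B_k$-free graph is $F_k$-free, so the case $k=3$ follows from Theorem \ref{thm:SWY} (and was first proved in \cite{Randerath}). Let $k\ge4$, and suppose $G$ is $\{K_3,B_k\}$-free with $\chi(G)>k$. We use the configuration of Section \ref{sec:traces} with $q=k$. Since $H$ is $\{K_3,B_k\}$-free,
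\begin{equation}\label{eq:broom}
|N(u)\setminus N(w)|\le k-1\qquad\text{whenever } w\in N^2(u).
\end{equation}

Let $x\in V(K)$ with $\ell=|Z(x)|\ge1$. Each $z\in Z(x)$ has $d(z)\ge k+1$, so $|T_x(z)|\ge2$ by \eqref{eq:broom} with $u=z$ and $w=x$. These $\ell$ traces are pairwise disjoint and lie outside $K$. Now Lemma \ref{lem:critical}, and \eqref{eq:broom} with $u=x$ and any $w\in Z(x)$, give
$$k-\ell\le|L(x)|\le d_K(x)\le k-1-2(\ell-1).$$
Hence $\ell=1$ and $d_K(x)=|L(x)|=k-1$.

Thus Lemma \ref{lem:fresh} applies, and every $x\in V(K)$ with $Z(x)=\emptyset$ has $d_K(x)=|L(x)|=k$. By Theorem \ref{thm:gallai}, and since $K$ is triangle-free, every block of $K$ is an edge or an odd cycle. An end-block of $K$ then contains a vertex of degree at most $2$ in $K$. But $K$ has minimum degree at least $k-1\ge3$, a contradiction.
\end{proof}

\section{Vertices of large degree}\label{sec:large}

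Throughout this section, $k\ge2$ and $G$ is a $\{K_3,F_k\}$-free graph. Our objective is Lemma \ref{lem:large}, which bounds the chromatic number of the vertices of degree at least $72k$ by an absolute constant. We make no attempt to optimize the constants.

If $d(v)\ge4k$, we call $x\in N^2(v)$ \emph{light for $v$} when $|T_v(x)|\le d(v)/3$. Since $d(v)/3\le(d(v)-k+1)/2$, Lemma \ref{lem:small} applies to the set of vertices that are light for $v$.

\begin{lemma}\label{lem:ball}
If $d(v)\ge4k$, then $G[N[v]\cup N^2(v)]$ is $4$-colorable.
\end{lemma}

\begin{proof}
It suffices to $3$-color $N^2(v)$, since $N(v)$ can then take the fourth color and $v$ the first. If all traces at $v$ have more than $d(v)/2$ elements, then they pairwise intersect and $N^2(v)$ is independent. Otherwise, choose $x\in N^2(v)$ with $T=T_v(x)$ of minimum size, and let $A=N(v)\setminus T$. Then $|A|\ge d(v)/2\ge2k$.

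The neighbors of $x$ form an independent set, and so do the vertices whose trace contains $T$. Any other $y\in N^2(v)$ is non-adjacent to $x$ and, by the choice of $x$, has a trace incomparable with $T$. By Lemma \ref{lem:fork}, $y$ is adjacent to all but at most $k-2$ vertices of $A$. Any two such vertices $y$ have a common neighbor in $A$, so they form a third independent set.
\end{proof}

\begin{lemma}\label{lem:mindeg}
If $G$ has minimum degree at least $4k$, then $\chi(G)\le3104$.
\end{lemma}

\begin{proof}
For each vertex $v$, use Lemma \ref{lem:small}(i) to choose $a_1,a_2\in N(v)$, possibly equal, such that every vertex that is light for $v$ is adjacent to $a_1$ or $a_2$. A \emph{random step} from $v$ moves to $a_1$ with probability $1/5$, to $a_2$ with probability $1/5$, and to a uniformly random neighbor of $v$ with probability $3/5$. For every $x\in N^2(v)\cup\{v\}$, whether light or not, the step ends in $N(x)$ with probability at least $1/5$.

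Let $Z$ be a maximal set of vertices whose pairwise distances are at least $3$. Fix $z\in Z$, and let $z=u_0,u_1,u_2,\dots$ be the walk formed by successive random steps. For any path $w_0w_1\cdots w_\ell$ with $w_0=z$, we claim that
$$\Pr\big(u_j\in N(w_{j+1})\big)\ge5^{-j}\qquad\text{for }0\le j\le\ell-1.$$
This is clear for $j=0$. If $u_{j-1}\in N(w_j)$, then $w_{j+1}\in N^2(u_{j-1})\cup\{u_{j-1}\}$, so the next step ends in $N(w_{j+1})$ with probability at least $1/5$. The claim follows by induction.

The members of $Z$ have pairwise disjoint neighborhoods. Taking $j=\ell-1$, we see that at most $5^{\ell-1}$ of them are at distance exactly $\ell$ from $z$. So at most $5^2+5^3+5^4=775$ other members of $Z$ are within distance $5$ of $z$. Hence $Z$ can be labeled with $776$ labels so that distinct members within distance $5$ have different labels.

By the maximality of $Z$, we can assign each vertex $v$ of $G$ to some $z(v)\in Z$ within distance $2$ of $v$. By Lemma \ref{lem:ball}, the vertices assigned to any one member of $Z$ can be properly $4$-colored. Give $v$ the pair consisting of this color and the label of $z(v)$. If $vw$ is an edge, then $z(v)$ and $z(w)$ are within distance $5$. So this is a proper coloring with at most $4\cdot776=3104$ colors.
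\end{proof}

The next lemma is in the spirit of a result of Randerath and Schiermeyer \cite{RS}, by which a connected $\{K_3,B_k\}$-free graph is bipartite once its maximum degree is large enough.

\begin{lemma}\label{lem:bipartite}
Let $P$ be an independent set in $G$, and let $X$ be the set of vertices with at least $2k$ neighbors in $P$. Then $G[X]$ is bipartite.
\end{lemma}

\begin{proof}
Suppose not, and let $v_0v_1\cdots v_{n-1}v_0$ be a shortest odd cycle in $G[X]$, with subscripts taken modulo $n$. The cycle is induced, it is disjoint from $P$, and $n\ge5$. Let $S_i=N(v_i)\cap P$. Then $|S_i|\ge2k$ and $S_i\cap S_{i+1}=\emptyset$ for all $i$.

\setcounter{claim}{0}
\begin{claim}\label{cl:meet}
$S_{i-1}\cap S_{i+1}\ne\emptyset$ for all $i$.
\end{claim}

\begin{proof}
Otherwise, any $p\in S_{i-1}$ and $p'\in S_{i+1}$ are non-adjacent vertices of $N^2(v_i)$ with incomparable traces. Neither has a neighbor in $S_i$, contradicting Lemma \ref{lem:fork}.
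\end{proof}

\begin{claim}\label{cl:close}
Let $v_i\ne v_j$ and $h\in\{i-1,i+1\}$. If $S_i\cap S_j\ne\emptyset$, $S_h\not\subseteq S_j$, and $v_hv_j\notin E(G)$, then $|S_i\setminus S_j|\le k-2$.
\end{claim}

\begin{proof}
Choose $p\in S_h\setminus S_j$. Then $p$ and $v_j$ are non-adjacent vertices of $N^2(v_i)$. Their traces are incomparable, since $v_h$ is adjacent to $p$ but not to $v_j$, while the vertices of $S_i\cap S_j$ are adjacent to $v_j$ but not to $p$. Neither $p$ nor $v_j$ has a neighbor in $S_i\setminus S_j$, so the claim follows from Lemma \ref{lem:fork}.
\end{proof}

By Claim \ref{cl:meet}, $S_i$ meets $S_{i+2}$. Also $S_{i-1}$ meets $S_{i+1}$, and hence $S_{i-1}\not\subseteq S_{i+2}$. Since $n\ge5$, Claim \ref{cl:close} applies with $j=i+2$ and $h=i-1$, and gives
\begin{equation}\label{eq:step}
|S_i\setminus S_{i+2}|\le k-2\qquad\text{for all } i.
\end{equation}

We now show, by induction on $j\in\{0,\dots,n-1\}$, that $|S_i\setminus S_j|\le k-2$, where $i\in\{0,1\}$ has the same parity as $j$. For $j\le3$, this is trivial or follows from \eqref{eq:step}. Let $j\ge4$ and $h=1-i$. By induction and \eqref{eq:step},
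$$|S_i\setminus S_j|\le|S_i\setminus S_{j-2}|+|S_{j-2}\setminus S_j|\le2k-4<|S_i|,$$
so $S_i\cap S_j\ne\emptyset$. By induction, $S_h$ meets $S_{j-1}$, so $S_h\not\subseteq S_j$. Finally, $v_hv_j\notin E(G)$, because either $h=1$ and $4\le j\le n-1$, or $h=0$ and $5\le j\le n-2$. Now Claim \ref{cl:close} completes the induction.

Taking $j=n-1$, we find that $S_0$ meets $S_{n-1}$, a contradiction.
\end{proof}

We can now combine these lemmas.

\begin{lemma}\label{lem:large}
The vertices of degree at least $72k$ in $G$ induce a subgraph with chromatic number at most $3106$.
\end{lemma}

\begin{proof}
Let $D$ be the union of the vertex sets of all subgraphs of $G$ with minimum degree at least $4k$. By Lemma \ref{lem:mindeg}, $\chi(G[D])\le3104$. Note that any vertex with at least $4k$ neighbors in $D$ belongs to $D$. Let $P$ be the set of vertices of degree less than $24k$ all of whose neighbors have degree at least $24k$. Then $P$ is independent. By Lemma \ref{lem:bipartite}, it suffices to show that every vertex $v\notin D$ with $d(v)\ge72k$ has at least $2k$ neighbors in $P$.

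By Lemma \ref{lem:small}(ii), the traces of the vertices that are light for $v$ cover at most $2d(v)/3$ neighbors of $v$. So at least $d(v)/3\ge2k$ neighbors $u$ of $v$ lie in none of these traces. We show that each such $u$ belongs to $P$.

Every neighbor of $u$, including $v$, has more than $d(v)/3\ge24k$ neighbors in $N(v)$. It remains to show that $d(u)<24k$. Suppose $d(u)\ge24k$. The sets $N(u)$ and $N(v)$ are disjoint, and the number of edges between them is more than
$$\tfrac13d(u)d(v)=\tfrac16d(u)d(v)+\tfrac16d(u)d(v)\ge4k\big(d(u)+d(v)\big).$$
Repeatedly deleting vertices of degree less than $4k$ from this bipartite graph therefore leaves a nonempty subgraph of minimum degree at least $4k$. This subgraph contains at least $4k$ vertices of $N(v)$, and they all lie in $D$. Hence $v\in D$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
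Since $F_k$ has a vertex of degree $k+1$, every graph of maximum degree at most $k$ is $F_k$-free. Thus $f(k)\ge c(k)$.

For the upper bound, Theorem \ref{thm:linear} allows us to assume that $k$ is large. Let $G_0$ be $\{K_3,F_k\}$-free, and put $\Delta=72k$ and $s=\lceil\sqrt k\ln k\rceil\le k$. Let $G$ be obtained from $G_0$ by deleting all vertices of degree at least $\Delta$. By Lemma \ref{lem:large}, $\chi(G_0)\le\chi(G)+3106$. From now on we work in $G$, which is $\{K_3,F_k\}$-free and has maximum degree less than $\Delta$. Let $M=\{v\in V(G): d(v)>k+s\}$.

\setcounter{claim}{0}
\begin{claim}\label{cl:second}
$|N^2(v)\cup\{v\}|\le5\Delta^2/s$ for all $v\in M$.
\end{claim}

\begin{proof}
By Lemma \ref{lem:small}(i), at most $2\Delta$ vertices of $N^2(v)$ have a trace of size at most $s/2$. There are at most $\Delta^2$ edges between $N(v)$ and $N^2(v)$, so at most $2\Delta^2/s$ vertices have a larger trace. The claim follows since $s\le\Delta$.
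\end{proof}

\begin{claim}\label{cl:middle}
$\chi(G[M])=O(\sqrt k)$.
\end{claim}

\begin{proof}
For $S\subseteq V(G)$, let $I(S)$ be the set of vertices $v\in M$ such that $S$ meets $N(v)$ and is disjoint from $N^2(v)\cup\{v\}$. Then $I(S)$ is independent. Indeed, if $v,w\in I(S)$ were adjacent, then a neighbor of $w$ in $S$ would lie in $N^2(v)\cup\{v\}$.

Choose $S$ at random, including each vertex independently with probability $\rho=s/(10\Delta^2)$. Note that $k\rho\le1$. Let $v\in M$. By Claim \ref{cl:second}, $S$ is disjoint from $N^2(v)\cup\{v\}$ with probability at least $1/2$. Independently of this, $S$ meets $N(v)$ with probability at least $1-e^{-k\rho}\ge k\rho/2$. Hence $\Pr(v\in I(S))\ge k\rho/4$.

Take independent copies $S_1,\dots,S_R$ of $S$, where
$$R=\left\lceil\frac{24\ln\Delta}{k\rho}\right\rceil=O\left(\frac{k\ln k}{s}\right)=O(\sqrt k).$$
For $v\in M$, the event that $v$ lies in none of the sets $I(S_i)$ has probability at most $e^{-Rk\rho/4}\le\Delta^{-6}$. It is determined by the choices made at vertices within distance $2$ of $v$. So it is mutually independent of the corresponding events for all vertices at distance more than $4$ from $v$. Fewer than $\Delta^5$ vertices, including $v$, lie within distance $4$ of $v$. By Theorem \ref{thm:LLL}, with positive probability the $R$ independent sets $I(S_i)$ cover $M$.
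\end{proof}

The graph $G-M$ is triangle-free and has maximum degree at most $k+s$. By Theorem \ref{thm:partition}, $\chi(G-M)\le c(k)+c(s-1)$. By \eqref{eq:c}, $c(s-1)=O(s/\ln s)=O(\sqrt k)$. Therefore
$$\chi(G_0)\le3106+\chi(G[M])+\chi(G-M)\le c(k)+O(\sqrt k),$$
as required.
\end{proof}

\end{document}
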